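\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}[1]{\lVert #1 \rVert^2}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\CW}{\lambda_{\mathrm{CW}}}

\begin{document}

\title[Non-integer Seifert fibered surgeries]{A short proof of the realization theorem for non-integer Seifert fibered surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a positive non-integer surgery on a knot in $S^3$ gives a small Seifert fibered space whose definite plumbing has central weight at most $-2$ or at least $3$. Issa and McCoy proved that the same manifold, slope and Alexander polynomial are realized by a torus knot or a cable of a torus knot. We give a shorter proof. Changemaker lattices are used only to find the homology class of the dual knot. A genus bound, Reidemeister torsion and the Casson--Walker invariant then produce the required knot.
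\end{abstract}
\maketitle

\section{Introduction}

A basic problem about Dehn surgery is to decide which members of a given family of 3-manifolds are surgeries on knots in $S^3$. For Seifert fibered spaces and non-integer slopes, the expected answer comes from a conjecture of Gordon \cite[Conjecture~4.8]{Gordon}, which can be put in the following form \cite{IM}.

\begin{conj}
Every knot in $S^3$ with a non-integer Seifert fibered surgery is a torus knot or a cable of a torus knot.
\end{conj}

The cyclic surgery theorem \cite{CGLS} and work of Boyer and Zhang \cite{BZ} reduce this to the case where the surgered manifold $Y$ fibers over $S^2$ with three exceptional fibers. Such a $Y$ bounds a unique minimal definite star-shaped plumbing. We write $e(Y)$ for its central weight, which is positive or negative according to the sign of the intersection form. Our purpose is to give a simpler proof of the following theorem.

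\begin{thm}[Issa--McCoy \cite{IM}]\label{thm:main}
Let $K\subseteq S^3$ be a knot and let $p/q$ be a positive rational number that is not an integer. Suppose that $Y=S^3_{p/q}(K)$ is Seifert fibered over $S^2$ with three exceptional fibers and that $e(Y)\notin\{+1,+2,-1\}$. Then some torus knot or cable of a torus knot $K'$ satisfies $S^3_{p/q}(K')\cong Y$ and $\Delta_{K'}(t)=\Delta_K(t)$.
\end{thm}

The proof in \cite{IM} has two halves. For $e(Y)=-2$, it determines how the vertices of the plumbing sit in a changemaker lattice, sorts the embeddings into three types, and realizes each type by Kirby calculus. For $|e(Y)|\geq 3$, it uses McCoy's characterization of non-integer alternating surgeries \cite{McNonint,McThesis} and the flyping theorem. Both halves recognize $K'$ through the bound on distances between exceptional fillings of hyperbolic knots.

We also start from the changemaker theorem of Greene and Gibbons, but we need much less from it. Let $K^*\subseteq Y$ be the core of the surgery. Its homology class is given by a single coordinate on the changemaker lattice. One lemma about this coordinate (Lemma~\ref{lem:key}) shows that $K^*$ is homologous to a curve $\kappa$ on a plumbing torus of $Y$. From there the argument is the same for all values of $e(Y)$. The curve $\kappa$ is dual to $p/q$-surgery on a knot $K'$ in some homology sphere $\Sigma$. The genus bound of Ni and Wu \cite{NiWu} limits the degree of $\Delta_{K'}$, and Reidemeister torsion then gives $\Delta_{K'}=\Delta_K$. It follows that the Casson invariant of $\Sigma$ vanishes. Since $\Sigma$ turns out to be Seifert fibered, it is $S^3$. No classification of embeddings is needed, and neither are the alternating surgery theorem, the flyping theorem or hyperbolic geometry.

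The idea of comparing a dual knot with a standard knot in its homology class comes from the work of Rasmussen \cite{Ras} and Greene \cite{GreeneLRP} on lens space surgeries. Torsion and the Casson--Walker invariant were applied together to Seifert fibered surgeries, in a different way, by Kadokami, Maruyama and Sakai \cite{KMS}. The sources of the lattice arguments are given where they appear.

Sections~\ref{sec:plumbings} and~\ref{sec:CM} establish what we need about plumbing lattices and changemaker lattices. Sections~\ref{sec:neg} and~\ref{sec:pos} find the class of $K^*$ when $e(Y)\leq -2$ and when $e(Y)\geq 3$, respectively. The knot $K'$ is constructed in Section~\ref{sec:surgeries} and identified in Section~\ref{sec:proof}.

\section{Plumbing lattices}\label{sec:plumbings}

Throughout, $Y=S^3_{p/q}(K)$ satisfies the hypotheses of Theorem~\ref{thm:main}, with $p$ and $q\geq 2$ coprime. We write $g$ for the genus of $K$. Since $\pi_1(Y)$ is not cyclic, $g\geq 1$.

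\subsection{Conventions}
Let $X$ be a simply connected negative definite smooth 4-manifold bounded by a rational homology sphere. Its \emph{lattice} is $L=H_2(X)$ with the negative of the intersection form. We regard the dual $L^*$ as a subset of $L\otimes\Q$ and write $\norm{z}=z\cdot z$. We have $H_1(\partial X)\cong L^*/L$, where the boundary of a properly embedded disk corresponds to intersection with that disk.

A non-zero $z\in L$ is \emph{irreducible} if $y\cdot(z-y)<0$ for all $y\in L\setminus\{0,z\}$. A characteristic vector $c\in L^*$ determines a spin$^c$ structure $[c]$ on $\partial X$. We call $c$ \emph{short} if it has least norm in $c+2L$, that is, if $c\cdot z\leq\norm{z}$ for all $z\in L$. By induction on $\norm{z}$, it suffices to check this for irreducible $z$. The manifold $X$ is \emph{sharp} if the Heegaard Floer correction terms satisfy
\[
d(\partial X,[c])=\tfrac14\big(b_2(X)-\norm{c}\big)\quad\text{for all short $c$.}
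\]

Let $\Gamma$ be the three-legged plumbing tree of $Y$, and let $a_v\geq 2$ be the absolute value of the weight of a vertex $v$. The central vertex $v_0$ has $a_{v_0}=e$, where $e=|e(Y)|$. Reading the $a_v$ outwards along the $j$th leg gives a continued fraction $[a_1,\dots,a_n]^-=p_j/q_j$, and we put $r_j=q_j/p_j\in(0,1)$. Let $P$ be the plumbing with weights $-a_v$. Then $\partial P=Y$ if $e(Y)<0$, and $\partial P=-Y$ if $e(Y)>0$. The lattice $\Lambda$ of $P$ has the vertices as a basis, with $\norm{v}=a_v$, and distinct vertices pair to $-1$ if adjacent and to $0$ otherwise. We denote the dual basis by $\{v^*\}$, and identify a subtree of $\Gamma$ with the sum of its vertices. At most one vertex has $a_v<\deg v$, so $P$ is sharp \cite[Corollary~1.5]{OSplumbed}.

Write $p/q=[n_0,\dots,n_l]^-$ with $n_0\geq 1$ and $n_1,\dots,n_l\geq 2$. As $q\geq 2$, we have $l\geq 1$. Let $W$ be the 4-manifold obtained by attaching 2-handles to $B^4$ along $K$ and a chain of $l$ unknots starting with a meridian of $K$, with framings $n_0,\dots,n_l$. It is positive definite and $\partial W=Y$.

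\subsection{Artin's inequality}
The first lemma is a variant of results in \cite{LL,Issa,IMdef}.

\begin{lemma}\label{lem:legs}
If $e=2$, then $r_i+r_j\leq 1$ for some $i\neq j$.
\end{lemma}
\begin{proof}
Here $e(Y)=-2$, so Donaldson's theorem \cite{Don} applied to $W\cup -P$ embeds $\Lambda$ in some $\Z^N$. The central vertex has two non-zero coordinates and pairs non-trivially with its three neighbors. Hence some unit vector $b\in\Z^N$ pairs non-trivially with the first vertices of two legs.

Let $v_1,\dots,v_n$ be either of these legs, with weights $a_1,\dots,a_n$. Define a strictly increasing sequence by $D_{-1}=0$, $D_0=1$ and $D_i=a_iD_{i-1}-D_{i-2}$. The vectors $y_i=D_0v_1+\dots+D_{i-1}v_i$ are pairwise orthogonal, with $\norm{y_i}=D_{i-1}D_i$. In particular $|b\cdot y_i|<D_i$. Since $b\cdot y_1\neq0$ and $b\cdot y_{i+1}\equiv b\cdot y_i \pmod{D_i}$, every $b\cdot y_i$ is non-zero. The projection of $b$ to the span of the leg therefore has norm at least
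\begin{equation}\label{eq:convergents}
\sum_{i=1}^n\frac{1}{D_{i-1}D_i}=\frac{1}{[a_1,\dots,a_n]^-},
\end{equation}
where the equality is the usual telescoping sum of differences of convergents. The two legs are orthogonal and $\norm{b}=1$, so the lemma follows.
\end{proof}

If $r_i+r_j\leq 1$, then $\lceil kr_i\rceil+\lceil kr_j\rceil\leq k+1$ for every integer $k\geq0$. Thus, whether $e=2$ or $e\geq 3$,
\begin{equation}\label{eq:pinkham}
ek-\lceil kr_1\rceil-\lceil kr_2\rceil-\lceil kr_3\rceil\geq -1\quad\text{for all integers $k\geq 0$.}
\end{equation}
This is Pinkham's criterion \cite{Pinkham} for $\Gamma$ to be the graph of a rational singularity, and the inequality in the next lemma is Artin's criterion \cite{Artin}. We deduce one from the other directly. For $e=2$ the inequality also appears in \cite{IM}, with a different proof.

\begin{lemma}\label{lem:artin}
Every non-zero $z=\sum z_vv\in\Lambda$ satisfies $\norm{z}\geq 2+\sum_v(a_v-2)|z_v|$.
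\end{lemma}
\begin{proof}
Replacing each $z_v$ by $|z_v|$ does not increase $\norm z$, so assume that all $z_v\geq0$. Put $\chi(z)=\frac12\big(\norm z-\sum(a_v-2)z_v\big)$. We must show that $\chi(z)\geq1$. Any subtree $S$ has $\chi(S)=1$, and so
\[
\chi(z)=\chi(z-S)+1+S\cdot(z-S).
\]
By induction on $\sum z_v$, it suffices to find a subtree $S$ in the support of $z$ with $S\cdot(z-S)\geq-1$.

Let $\Gamma'$ be a component of the support, and put $y=z-\Gamma'$. If $\Gamma'$ is a path, then $\Gamma'\cdot y\geq0$ and we take $S=\Gamma'$. Otherwise $\Gamma'$ has three legs, and we take $S$ to be $v_0$ together with an initial segment of each. Let $k=y_{v_0}$. For the $j$th leg $v_1,\dots,v_n$ of $\Gamma'$, put
\[
s_i=(v_1+\dots+v_i)\cdot y-y_{v_1}\qquad(0\leq i\leq n).
\]
Then $S\cdot(z-S)$ is $ek$ plus one term for each leg. This term is $s_n$ if the whole leg is used, and $s_i-1$ if a segment of length $i<n$ is used.

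Let $1=\rho_0>\rho_1>\dots>\rho_{n+1}=0$ be the solution of $\rho_{i-1}+\rho_{i+1}=a_{v_i}\rho_i$. Then $\rho_1=1/[a_{v_1},\dots,a_{v_n}]^-$, which is at most $r_j$ by \eqref{eq:convergents}. The $s_i$ have weighted average
\[
\sum_{i=0}^n(\rho_i-\rho_{i+1})s_i=(\rho_1v_1+\dots+\rho_nv_n)\cdot y-y_{v_1}=-k\rho_1\geq-kr_j.
\]
So either $s_n\geq-kr_j$, or $s_i>-kr_j$ for some $i<n$. In both cases some segment contributes at least $-\lceil kr_j\rceil$. Now \eqref{eq:pinkham} gives $S\cdot(z-S)\geq-1$.
\end{proof}

N\'emethi showed that a negative definite plumbing tree satisfying Artin's criterion has an $L$-space as its boundary \cite{Nemethi}. Ozsv\'ath and Szab\'o showed that a positive $L$-space surgery slope on a knot of genus $g$ is at least $2g-1$ \cite{OSrational}. As $p/q$ is not an integer, we conclude that
\begin{equation}\label{eq:genus}
p\geq q(2g-1)+1\geq 2g+1\geq 3.
\end{equation}

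\section{Changemaker lattices}\label{sec:CM}

Let $w_0,\dots,w_l\in H_2(W)$ be the classes of the 2-handles, oriented so that $w_{k-1}\cdot w_k=-1$. The following theorem is due to Greene for integer and half-integer slopes \cite{GreeneLRP,GreeneBraid} and to Gibbons in general.

\begin{thm}[{\cite[Theorem~1.2]{Gibbons}}]\label{thm:CM}
Suppose that $Y$ bounds a sharp manifold $X$. Then $H_2(W\cup-X)$ has an orthonormal basis $\{f_0,\dots,f_l\}\cup\{e_i:i\in I\}$ in which
\[
w_k=f_k-f_{k-1}+\sum_{i\in I_k}\sigma_ie_i\qquad(0\leq k\leq l).
\]
Here $f_{-1}=0$, the sets $I_0,\dots,I_l\subseteq I$ are disjoint and possibly empty, and the $\sigma_i$ are positive integers such that
\begin{enumerate}[(i)]
\item $\sigma_i=1$ for $i\in I_1\cup\dots\cup I_l$, and
\item $I_0=\{1,\dots,t\}$, and for each $i\in I_0$ there is $A\subseteq\{1,\dots,i-1\}$ with $\sigma_i=1+\sum_{j\in A}\sigma_j$.
\end{enumerate}
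\end{thm}

Condition (ii) is the changemaker condition. Gibbons phrases the conclusion in terms of a matrix, which in his proof is that of $H_2(X)\oplus H_2(W)\to H_2(W\cup-X)$. His additional hypothesis on correction terms always holds; see \cite[Section~2]{McNonint} or \cite[Chapter~2]{McThesis}.

By the exact sequence of the pair $(W\cup-X,-X)$, the lattice $L$ of $X$ is the orthogonal complement of $w_0,\dots,w_l$. Let $\psi\in L^*$ be the orthogonal projection of $f_l$, so that $\psi\cdot z=f_l\cdot z$ for $z\in L$. Since $f_l\cdot w_l\neq 0$, we have $\norm\psi<1$.

View $f_l$ as a cohomology class on $W\cup-X$. On $X$ it restricts to $\psi$. On $W$ it restricts to the class dual to the cocore of the last 2-handle, because $f_l\cdot w_l=1$ and $f_l\cdot w_k=0$ for $k<l$. This cocore is bounded by a meridian of the last unknot in the chain, which is a core of the surgery solid torus. Restricting further to $Y$, we obtain
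\begin{equation}\label{eq:class}
[\psi]=\pm[K^*]\in H_1(Y)\cong\Z/p.
\end{equation}
In particular $[\psi]$ generates $H_1(Y)$, and $\psi\neq0$.

The next lemma is the only calculation we make in a changemaker lattice. The test vectors in its proof are of the kind used in \cite{McUnknot,McNonint,IM}.

\begin{lemma}\label{lem:key}
Let $\nu\in L$ be any vector of least norm subject to $\psi\cdot\nu>0$. Then $\psi\cdot\nu=1$, and every irreducible $z\in L$ with $\psi\cdot z>0$ satisfies
\[
\psi\cdot z=1\quad\text{and}\quad z\cdot\nu>0.
\]
\end{lemma}
\begin{proof}
Take any $z\in L$ with $\psi\cdot z>0$, and write $z_i=z\cdot e_i$. Summing the equations $z\cdot w_j=0$ over $j>k$ gives
\begin{equation}\label{eq:flow}
z\cdot f_k=\psi\cdot z+\sum_{j>k}\sum_{i\in I_j}\sigma_iz_i\qquad(-1\leq k\leq l).
\end{equation}
The case $k=-1$ shows that some $I_j$ contains an index $i$ with $z_i<0$. From now on let $k$ be the largest such $j$. By \eqref{eq:flow}, we have $z\cdot f_j\geq1$ for all $j\geq k$, so $\norm z\geq l-k+2$. Let $m\geq k$ be maximal with $I_m\neq\emptyset$. Since $I_m$ contains an index with $\sigma_i=1$, the least possible norm is $l-m+2$, and
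\[
\nu=f_m+\dots+f_l-e_n\quad\text{for some $n\in I_m$ with $\sigma_n=1$.}
\]

Now let $z$ be irreducible. If $k\geq1$, choose $i\in I_k$ with $z_i<0$. The vector $y=f_k+\dots+f_l-e_i$ lies in $L$ and has $y\cdot(z-y)\geq0$. So $z=y$, and both conclusions hold.

If $k=0$, let $i\in I_0$ be minimal with $z_i\leq0$, and take $A$ as in Theorem~\ref{thm:CM}(ii). The vector $y=f_0+\dots+f_l-e_i+\sum_{j\in A}e_j$ lies in $L$, and
\[
y\cdot(z-y)=\sum_{j=0}^l(z\cdot f_j-1)+\sum_{j\in A}(z_j-1)-z_i-1.
\]
The terms in the two sums are non-negative, as is $-z_i$. Either $z=y$ or the left side is negative, and in both cases the two sums vanish. Thus $z\cdot f_j=1$ for all $j$, and $z_j=1$ for $j\in A$. In particular $\psi\cdot z=1$ and
\[
z\cdot\nu=l-m+1-z_n.
\]
If $m>0$, then \eqref{eq:flow} with $k=0$ forces $z_n=0$, and we are done. If $m=0$, then since $l\geq1$ it is enough to rule out $z_n\geq2$. In that case $n\notin A\cup\{i\}$, and $y'=y-\nu=e_n-e_i+\sum_{j\in A}e_j$ is an element of $L\setminus\{0,z\}$ with $y'\cdot(z-y')=z_n-z_i-2\geq0$. This contradicts irreducibility.
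\end{proof}

In the next two sections we use this to represent $K^*$ by a vector of the following kind.

\begin{mydef}\label{def:elementary}
A vector $\psi\in\Lambda^*$ is \emph{elementary} if
\begin{enumerate}[(a)]
\item $\psi=u^*-\delta (u')^*$, where $u$ and $u'$ are adjacent vertices of $\Gamma$ and $\delta\in\{0,1\}$,
\item $\norm\psi<1$, and
\item $|\psi\cdot z|\leq1$ for every irreducible $z\in\Lambda$.
\end{enumerate}
\end{mydef}

\section{The dual knot in the $e(Y)\leq-2$ case}\label{sec:neg}

\begin{prop}\label{prop:neg}
If $e(Y)\leq-2$, then an elementary vector represents $[K^*]$ up to sign.
\end{prop}
\begin{proof}
Apply Section~\ref{sec:CM} with $X=P$ and $L=\Lambda$. The resulting $\psi$ satisfies (b) and (c), so only (a) needs proof.

Every subtree $S$ is irreducible. Indeed, if $S=x+y$ with $x,y\neq0$, then Lemma~\ref{lem:artin} gives
\[
\norm x+\norm y\geq4+\sum_{v\in S}(a_v-2)=\norm S+2,
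\]
so $x\cdot y<0$.

Take $\nu$ as in Lemma~\ref{lem:key}. Some vertex $u$ in its support has $\psi\cdot u\neq0$, and $\norm u\leq\norm\nu$ by Lemma~\ref{lem:artin}. The statement of Lemma~\ref{lem:key} holds equally for $-\psi$. So, after changing the sign of $\psi$ if necessary, we may take $\nu=u$, and then $\psi\cdot u=1$.

Let $u'\neq u$ be a vertex with $\psi\cdot u'\neq0$. Since $u'\cdot u\leq0$, Lemma~\ref{lem:key} applied to $\pm u'$ shows that $\psi\cdot u'=-1$ and that $u'$ is adjacent to $u$. If there were two such vertices $u'$ and $u''$, then $z=-(u+u'+u'')$ would be irreducible with $\psi\cdot z=1$ and $z\cdot u=2-a_u\leq0$. This contradicts Lemma~\ref{lem:key}, so (a) holds.
\end{proof}

\section{The dual knot in the $e(Y)\geq3$ case}\label{sec:pos}

Here $P$ bounds $-Y$, so we apply Lemma~\ref{lem:key} to a different 4-manifold and transfer the result to $\Lambda$.

Let $H$ be a connected graph with oriented edge set $E$. For a set $R$ of vertices, the \emph{cut} $[R]\in\Z^E$ is the sum of the edges leaving $R$ minus the sum of those entering $R$. Thus $[R]=\sum_{v\in R}[v]$, and the sum of all the $[v]$ is zero. The cuts span the \emph{cut lattice} $C(H)\subseteq\Z^E$.

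Every $z\in C(H)$ is a sum of irreducible cuts with no cancellation in any coordinate. To see this, write $z=\sum z_v[v]$ with all $z_v\geq0$. Then $z=\sum_{n\geq1}[\{v:z_v\geq n\}]$ without cancellation. If a cut equals $x+y$ with $x\cdot y\geq0$, then $x$ and $y$ have disjoint supports, because the coordinates of a cut lie in $\{0,\pm1\}$. The claim follows by induction on the norm. In particular, every irreducible vector is a cut.

The edge in the next lemma is the counterpart of the marked crossing in \cite{McUnknot}.

\begin{lemma}\label{lem:edge}
In the setting of Section~\ref{sec:CM}, suppose that $L\cong C(H)$. Then, up to sign, $z\mapsto\psi\cdot z$ is the coordinate function of an edge of $H$.
\end{lemma}
\begin{proof}
Take $\nu$ as in Lemma~\ref{lem:key}. By minimality and the decomposition above, $\nu$ is a cut $[R]$. Say that $z\in C(H)$ \emph{opposes} $\nu$ if their coordinates satisfy $z_b\nu_b\leq0$ for every edge $b$. In that case each irreducible cut in the decomposition of $z$ pairs non-positively with $\nu$, so Lemma~\ref{lem:key} gives $\psi\cdot z\leq0$.

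The vector $-[v]$ opposes $\nu$ when $v\in R$, and $[v]$ opposes $\nu$ when $v\notin R$. Hence the integers $\psi\cdot[v]$ are non-negative on $R$, where they sum to $1$, and non-positive off $R$, where they sum to $-1$. So there are $u\in R$ and $u'\notin R$ with $\psi\cdot[u]=1$ and $\psi\cdot[u']=-1$, and $\psi$ vanishes on all other vertices. If no edge joined $u$ to $u'$, then $z=[u]-[u']-\nu$ would oppose $\nu$, although $\psi\cdot z=1$. So there is such an edge, and it has the required coordinate function.
\end{proof}

\begin{prop}\label{prop:pos}
If $e(Y)\geq3$, then an elementary vector represents $[K^*]$ up to sign.
\end{prop}
\begin{proof}
Form a planar graph $G$ by joining a new vertex to each $v\in\Gamma$ by $a_v-\deg v\geq0$ edges. Then $v\mapsto[v]$ identifies $\Lambda$ with $C(G)$. The coordinate function of any edge of $G$ is elementary up to sign. Indeed, (a) is clear, (b) holds because every edge lies on a cycle and cycles are orthogonal to cuts, and (c) holds because irreducible vectors are cuts.

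Consider the alternating link diagram whose Tait graphs are $G$ and its planar dual $G^*$. Push each checkerboard surface into $B^4$ and take the double branched cover. The two covers are simply connected, and their intersection forms are $C(G)$ and $C(G^*)$ with opposite signs \cite{GL}. Each is sharp when oriented to be negative definite \cite[Theorem~3.4]{OSbranched}. The first surface is a plumbing of twisted annuli along $\Gamma$, so after a possible reflection its cover is $P$, with boundary $-Y$. Reversing the orientation of the second cover gives a sharp manifold $X$ with boundary $Y$ and lattice $C(G^*)$.

By \eqref{eq:class} and Lemma~\ref{lem:edge}, the class $\pm[K^*]$ is represented by the coordinate function of an edge of $G^*$. At the corresponding crossing, the vertical arc between the two strands is the cocore of a half-twisted band in each checkerboard surface. Its preimage is a knot in $Y$. Pushing the arc into $B^4$ along with either surface sweeps out a disk, whose preimage in the cover is a disk bounded by this knot. Intersection with that disk counts how often a cycle on the surface runs over the band, so it is the coordinate function of the crossing, up to sign. The edge of $G^*$ and its dual edge in $G$ therefore give the same class in $H_1(Y)$, up to sign.
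\end{proof}

\section{From the dual class to a surgery}\label{sec:surgeries}

By Propositions~\ref{prop:neg} and~\ref{prop:pos}, we may fix an elementary vector $\psi=u^*-\delta(u')^*$ representing $\pm[K^*]$. Write $\psi=\sum x_vv$ with $x_v\in\Q$, so that $\norm\psi=x_u-\delta x_{u'}$.

\subsection{A genus bound}
A Seifert surface for $K$ is a rational Seifert surface for $K^*$, and its boundary meets the meridian of $K^*$ in $p$ points. So the genus bound of Ni and Wu \cite[Theorem~1.1]{NiWu}, applied to both orientations of $K^*$, states that
\begin{equation}\label{eq:niwu}
\big|d(Y,\mathfrak s+\mathrm{PD}[K^*])-d(Y,\mathfrak s)\big|\leq1+\frac{2g-1}{p}
\end{equation}
for every spin$^c$ structure $\mathfrak s$. The left side does not depend on the orientation of $Y$, so we can compute it using $P$.

\begin{lemma}\label{lem:bound}
Every $x_v$ is non-zero, and
\[
\big|\norm\psi-\delta\big|+\sum_v(\deg v-2)|x_v|\leq\frac{2g-1}{p}.
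\]
\end{lemma}
\begin{proof}
Since $\norm\psi<1$, the form $Q(y,z)=y\cdot z-(\psi\cdot y)(\psi\cdot z)$ is positive definite. In the vertex basis it has the same off-diagonal entries as $\Lambda$, except that the edge $uu'$ is deleted when $\delta=1$. Recall that if a positive definite matrix has non-positive off-diagonal entries and a connected graph, then all entries of its inverse are positive. We have $Q(\psi,v)=(1-\norm\psi)\,\psi\cdot v$ for every $v$. So if $\delta=0$, then all $x_v$ are positive. If $\delta=1$, then $x_v$ is positive on the component of $u$ and negative on the component of $u'$.

Let $\epsilon_v$ be the sign of $x_v$. Multiplying the equations $\psi\cdot v=a_vx_v-\sum_{v'\sim v}x_{v'}$ by $\epsilon_v$ and adding them gives
\begin{equation}\label{eq:sum}
1+\delta=\sum_v(a_v-\deg v)|x_v|+2\delta\norm\psi.
\end{equation}

Define a characteristic vector $c$ by $c\cdot v=\epsilon_v(a_v-2)$. Lemma~\ref{lem:artin} gives $c\cdot z\leq\norm z-2$ for all $z\neq0$. By Definition~\ref{def:elementary}(c), it follows that both $c$ and $c+2\psi$ are short. Since $P$ is sharp, their correction terms differ by
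\begin{align*}
\tfrac14\big(\norm{c+2\psi}-\norm c\big)&=\norm\psi+\sum_v(a_v-2)|x_v|\\
&=1+\big|\norm\psi-\delta\big|+\sum_v(\deg v-2)|x_v|,
\end{align*}
where the second line uses \eqref{eq:sum}. Now apply \eqref{eq:niwu}.
\end{proof}

\subsection{A curve on a plumbing torus}
The plumbing decomposes $Y$ into pieces $Y_v$, where $Y_v$ is a circle bundle over a sphere with $\deg v$ holes. The fiber $m_v$ of $Y_v$ represents $v^*$. Adjacent pieces $Y_v$ and $Y_{v'}$ meet in a torus with basis $m_v,m_{v'}$, and
\begin{equation}\label{eq:relation}
a_vm_v=\sum_{v'\sim v}m_{v'}\quad\text{in $H_1(Y_v)$.}
\end{equation}
Let $\kappa$ be a simple closed curve of class $m_u-\delta m_{u'}$ on the torus $T=Y_u\cap Y_{u'}$, and let $M$ be its exterior. Then $[\kappa]=\pm[K^*]$ generates $H_1(Y)$, so $H^2(M)\cong H_1(M,\partial M)=0$. Hence $H_1(M)\cong\Z$, and $H_1(\partial M)$ maps onto it. For a curve $\gamma\subseteq M$, let $\cl\gamma$ be the absolute value of its class in $H_1(M)\cong\Z$. The meridian of $\kappa$ has value $p$.

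Number the legs so that the edge $uu'$ lies on the path from $v_0$ to the third leaf. Cutting along two parallel copies of $T$ gives
\[
M=N\cup C\cup V.
\]
Here $N$ is Seifert fibered over the disk, with regular fiber $h=m_{v_0}$ and exceptional fibers $\gamma_1,\gamma_2$ of orders $p_1,p_2$. The piece $V$ is a solid torus with core $\gamma_3$. Each $\gamma_j$ is the fiber $m_v$ at the $j$th leaf. The piece $C$ is the exterior of $\kappa$ in $T\times[0,1]$. It is the product of a pair of pants with a circle $h'$ parallel to $\kappa$.

\begin{lemma}\label{lem:degree}
The classes of $h,h',\gamma_1,\gamma_2,\gamma_3$ in $H_1(M)$ are non-zero, and
\[
\cl h+\cl{h'}-\cl{\gamma_1}-\cl{\gamma_2}-\cl{\gamma_3}\leq2g-1.
\]
\end{lemma}
\begin{proof}
Let $\lk\colon H_1(M)\to\frac1p\Z$ be the linking number with $\kappa$, so that $\cl\gamma=p\,|\lk(\gamma)|$. Put $y_v=\lk(m_v)$, taking $m_v$ in the interior of $Y_v$. The two push-offs of a curve on $T$ differ by one meridian of $\kappa$ for each signed intersection with $\kappa$. So, for a suitable overall sign of $\lk$, the push-off of $m_{u'}$ into $Y_u$ has linking number $y_{u'}+1$, and the push-off of $m_u$ into $Y_{u'}$ has linking number $y_u-\delta$.

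The relations \eqref{eq:relation} now say that $\sum y_vv$ pairs to $1$ with $u$, to $-\delta$ with $u'$, and to $0$ with every other vertex. Hence $y_v=x_v$ for all $v$. Pushing $\kappa$ into $Y_u$ gives
\[
\lk(h')=x_u-\delta(x_{u'}+1)=\norm\psi-\delta\neq0.
\]
The statement is therefore Lemma~\ref{lem:bound} multiplied by $p$.
\end{proof}

\begin{eg}
Let $\Gamma$ have a central vertex $u$ of weight $4$ and three leaves of weights $2,3,3$, the last being $u'$. Then $p=51$. The vector $\psi=u^*-(u')^*$ has coefficients $\frac1{51}(12,6,4,-13)$ and norm $\frac{25}{51}$. The left side in Lemma~\ref{lem:degree} is $12+26-6-4-13=15$. This corresponds to $51/2$-surgery on the $(2,13)$-cable of the trefoil, which has genus $8$.
\end{eg}

\subsection{The Alexander polynomial}
We normalize Alexander polynomials to be symmetric with $\Delta(1)=1$. We use the following standard facts about a knot $J$ in an integer homology sphere; see \cite{Turaev}. The exterior of $J$ has Reidemeister torsion $\Delta_J(t)/(t-1)$. Let $\mu$ be the meridian, and let $q\bar q\equiv1\pmod p$. Then the core of $p/q$-surgery on $J$ has class $\pm\bar q[\mu]$ and self-linking $-\bar q/p\in\Q/\Z$. For a $p$th root of unity $\zeta\neq1$, the torsion of the surgered manifold at the character $\mu\mapsto\zeta$ is
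\begin{equation}\label{eq:torsion}
\frac{\Delta_J(\zeta)}{(\zeta-1)(\zeta^{\bar q}-1)}.
\end{equation}
These values are well defined up to a factor $\pm\zeta^k$, with the sign and $k$ independent of $\zeta$.

\begin{lemma}\label{lem:alexander}
The manifold $M$ is the exterior of a knot $K'$ in an integer homology sphere $\Sigma$, such that the meridian of $\kappa$ has slope $p/q$ and $\Delta_{K'}=\Delta_K$. In particular $Y\cong\Sigma_{p/q}(K')$.
\end{lemma}
\begin{proof}
Choose a basis $\mu',\lambda'$ of $H_1(\partial M)$, oriented as a meridian and longitude, such that $\mu'$ generates $H_1(M)$ and $\lambda'$ is null-homologous. The meridian of $\kappa$ has some slope $p/q'$. Since $\kappa$ and $K^*$ have the same self-linking, $q'\equiv q\pmod p$. After adding a multiple of $\lambda'$ to $\mu'$, we have $q'=q$. Let $\Sigma$ be the filling of $M$ along $\mu'$, and let $K'$ be the core of this filling. As $[\kappa]=\pm[K^*]$, we can orient $K'$ so that its meridian is homologous in $Y$ to that of $K$.

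The manifold $M$ consists of three solid tori and two copies of the product of a pair of pants with a circle. Multiplicativity of torsion gives, up to a unit,
\[
\Delta_{K'}(t)=\frac{(t-1)(t^{\cl h}-1)(t^{\cl{h'}}-1)}{(t^{\cl{\gamma_1}}-1)(t^{\cl{\gamma_2}}-1)(t^{\cl{\gamma_3}}-1)}.
\]
By Lemma~\ref{lem:degree}, this has breadth at most $2g$. So all exponents of $\Delta_{K'}$, like those of $\Delta_K$, lie in $[-g,g]$.

Applying \eqref{eq:torsion} to $K$ and to $K'$ gives $\epsilon=\pm1$ and $k\in\Z$ such that $\Delta_{K'}(t)-\epsilon t^k\Delta_K(t)$ is divisible by $1+t+\dots+t^{p-1}$ in $\Z[t^{\pm1}]$. Setting $t=1$ shows that $p$ divides $1-\epsilon$. Since $p\geq3$, we get $\epsilon=1$, and the difference is then divisible by $t^p-1$. Differentiating it at $t=1$ shows that $p$ divides $k$. Thus $\Delta_{K'}\equiv\Delta_K\pmod{t^p-1}$. Since $p\geq2g+1$ by \eqref{eq:genus}, the two polynomials are equal.
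\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need two facts about the Casson--Walker invariant $\CW$, normalized to extend Casson's invariant. For a knot $J$ in an integer homology sphere $\Sigma$, the surgery formula \cite{BL,Walker} reads
\begin{equation}\label{eq:CW}
\CW(\Sigma_{p/q}(J))=\CW(\Sigma)+\CW(S^3_{p/q}(U))+\frac{q}{2p}\Delta_J''(1),
\end{equation}
where $U$ is the unknot. Secondly, a Seifert fibered integer homology sphere other than $S^3$ has non-zero Casson invariant \cite{FS,NW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K'\subseteq\Sigma$ from Lemma~\ref{lem:alexander}. Let $V'$ be the result of filling $C\cup V$ along $\mu'$, so that $\Sigma=N\cup V'$. We claim that $V'$ is a solid torus and that $K'$ is its core or a cable of its core.

Let $a=\cl{h'}/\cl{\gamma_3}\geq1$ be the winding number of $h'$ in $V$. If $a=1$, then $C\cup V\cong T^2\times[0,1]$, so $V'$ is a solid torus with core $K'$. Suppose that $a\geq2$. On $\partial M$, orient $h'$ so that $h'=\alpha\mu'+\beta\lambda'$ with $\alpha=\cl{h'}$. We have
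\[
\cl h-\cl{\gamma_1}-\cl{\gamma_2}=\cl h\Big(1-\frac1{p_1}-\frac1{p_2}\Big)\geq0
\quad\text{and}\quad
\cl{h'}-\cl{\gamma_3}\geq\frac\alpha2,
\]
so Lemma~\ref{lem:degree} gives $\alpha\leq2(2g-1)$. The curve $h'$ meets the meridian of $\kappa$ once. Hence, by \eqref{eq:genus},
\[
0<\beta p=\alpha q\pm1\leq2q(2g-1)+1<2p.
\]
Thus $\beta=1$, which means that $\mu'$ meets the fiber $h'$ of $C$ once. Filling $C$ along $\mu'$ therefore gives the product of an annulus with a circle, in which $K'$ is a fiber. So $V'$ is $V$ with a collar attached, and $K'$ is a cable of its core. This proves the claim.

The meridian of $V'$ is not the fiber of $N$, since otherwise $\Sigma$ would be a connected sum of lens spaces of orders $p_1$ and $p_2$. So the Seifert fibration of $N$ extends over $\Sigma$, with the core of $V'$ as a fiber. Since $\Sigma_{p/q}(K')\cong S^3_{p/q}(K)$ and $\Delta_{K'}=\Delta_K$, formula \eqref{eq:CW} gives $\CW(\Sigma)=0$. Hence $\Sigma\cong S^3$. The core of $V'$ is then a fiber of a Seifert fibration of $S^3$, so it is a torus knot. Therefore $K'$ is a torus knot or a cable of a torus knot, with $S^3_{p/q}(K')\cong Y$ and $\Delta_{K'}=\Delta_K$.
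\end{proof}

\end{document}
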